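\documentclass[11pt]{article}
\usepackage[total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{CLA}{Claim}[section]

\DeclareMathOperator{\df}{def}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}
\title{A Short Proof of the Overfull Conjecture for Robust Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
A graph $G$ of maximum degree $\Delta$ has no edge coloring with $\Delta$ colors if it contains a \emph{$\Delta$-overfull} subgraph, that is, a subgraph $H$ with more than $\Delta\lfloor |V(H)|/2\rfloor$ edges. The Overfull Conjecture of Chetwynd and Hilton predicts that there is no other obstruction when $\Delta>|V(G)|/3$. Chen, McDonald, and Shan proved this conclusion for large dense robust expanders in which almost all degrees are close to $\Delta$ and every edge satisfies a degree-sum condition. They deduced the conjecture for large graphs with $\Delta\ge(1+\ve)|V(G)|/2$. We give a short proof of their theorem, which also shows that the degree-sum condition is unnecessary. The proof uses only the theorems of Vizing, K\"onig, and Hall, equalized edge colorings, and the bounded differences inequality.

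\tableofcontents

\section{Introduction}

All graphs in this paper are finite and simple, and $[k]$ stands for $\{1,\ldots,k\}$. An \emph{edge $k$-coloring} of a graph $G$ gives each edge a color from $[k]$ so that edges with a common end get different colors. The edges of one color form a \emph{color class}, which may be empty. The least $k$ for which such a coloring exists is the \emph{chromatic index} $\chi'(G)$. By Vizing's Theorem~\cite{Vizing}, it is either $\Delta(G)$ or $\Delta(G)+1$, and Holyer~\cite{Holyer} proved that deciding between the two values is NP-complete.

One reason for the larger value is easy to recognize. Call a subgraph $H$ of $G$ \emph{$\Delta(G)$-overfull} if $|E(H)|>\Delta(G)\lfloor|V(H)|/2\rfloor$. The edges of such a subgraph cannot be covered by $\Delta(G)$ matchings, so its presence forces $\chi'(G)=\Delta(G)+1$. Chetwynd and Hilton~\cite{CH86} proposed a converse for graphs of large maximum degree.

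\begin{CON}[Overfull Conjecture]\label{con}
A graph $G$ with $\Delta(G)>|V(G)|/3$ and with no $\Delta(G)$-overfull subgraph satisfies $\chi'(G)=\Delta(G)$.
\end{CON}

For regular graphs of even order $n$ and degree at least about $n/2$, this is the 1-Factorization Conjecture. Perkovi\'c and Reed~\cite{PR} proved an asymptotic form of it, and Csaba, K\"uhn, Lo, Osthus, and Treglown~\cite{CKLOT} settled it for large $n$. Plantholt and Shan~\cite{PS} verified Conjecture~\ref{con} for large graphs of even order with minimum degree at least $(1+\ve)n/2$. With no assumption on the minimum degree, Shan~\cite{Shan} treated large graphs with $\Delta(G)\ge 13n/14$. Chen, McDonald, and Shan~\cite{CMS} lowered this bound to $(1+\ve)n/2$ by means of a theorem on robust expanders. That theorem is the subject of this paper.

Let $G$ have $n$ vertices and let $0<\nu\le\tau<1$. For $S\subseteq V(G)$, write $RN_{\nu,G}(S)$ for the set of vertices with at least $\nu n$ neighbors in $S$. The graph $G$ is a \emph{robust $(\nu,\tau)$-expander} if $|RN_{\nu,G}(S)|\ge|S|+\nu n$ whenever $\tau n\le|S|\le(1-\tau)n$. For $\eta>0$, put
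\[
U_\eta(G)=\{v\in V(G): d_G(v)<\Delta(G)-\eta n\}.
\]
We prove the following.

\begin{THM}\label{thm:main}
For every $\nu>0$ there are $\eta>0$ and $n_0$ such that the following is true for all $\tau\ge\nu$. Let $G$ be a graph on $n\ge n_0$ vertices such that
\begin{enumerate}[(i)]
\item $\Delta(G)\ge 50\tau n$;
\item $|U_\eta(G)|\le\eta n$;
\item $G$ is a robust $(\nu,\tau)$-expander.
\end{enumerate}
Then $\chi'(G)=\Delta(G)$ if and only if $G$ has no $\Delta(G)$-overfull subgraph.
\end{THM}

This contains the main theorem of~\cite{CMS}, namely Theorem~1.2 there. That theorem assumes $\Delta(G)\ge\alpha n$, condition (iii) for a suitable $\tau=\tau(\alpha)$, and $|U_{\eta'}(G)|<\eta'^2n$ for some $\eta'$ that is sufficiently small compared with $\nu$. We may take $\tau(\alpha)=\alpha/50$, and (ii) follows because $U_\eta(G)\subseteq U_{\eta'}(G)$ for $\eta'\le\eta$. It is also assumed in~\cite{CMS} that $d_G(u)+d_G(v)\ge\Delta(G)+2$ for every edge $uv$, which we do not need. As in~\cite{CMS}, the following consequence is obtained with the help of a theorem of Cao and Chen on critical graphs.

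\begin{THM}[\cite{CMS}]\label{thm:half}
Let $0<\ve<1$, and let $G$ be a graph of sufficiently large order $n$ with $\Delta(G)\ge(1+\ve)n/2$. Then $\chi'(G)=\Delta(G)$ if and only if $G$ has no $\Delta(G)$-overfull subgraph.
\end{THM}

The proof in~\cite{CMS} removes matchings while checking that no overfull subgraph appears, completes what is left to a regular multigraph through a case analysis, and then factorizes this multigraph. Its tools include Szemer\'edi's regularity lemma, the Hamilton decomposition theorem of K\"uhn and Osthus~\cite{KO}, and an approximate decomposition lemma of Gir\~ao, Granet, K\"uhn, Lo, and Osthus~\cite{GGKLO}. None of these is used here.

Chen, Folz, and Shan~\cite{CFS} have since proved Conjecture~\ref{con} for all large graphs, and even under the weaker condition $\Delta(G)\ge2\lfloor(n-1)/8\rfloor$. Their argument, which builds on work of Folz, rests on two theorems. The first starts from a coloring of $G-e$ and colors the edges outside at most four dense pieces so that a parity condition holds in each piece. The second colors a dense piece with an exactly prescribed set of colors at every vertex. We do not reprove their result, but our proof has the same two parts. Like theirs, it records missing colors by pendant edges and measures expansion by counting walks. However, we need neither of their two theorems. We obtain the parity condition directly, by splitting the color classes of one bipartite graph. This also leaves many color classes with at most one edge. Because of these classes, the prescribed sets of colors need not be realized exactly, and K\"onig's Theorem can finish the coloring. The use of a random bipartition, alternating paths, and K\"onig's Theorem in this way goes back to Perkovi\'c and Reed~\cite{PR}; see also~\cite{CMS,FJ,PS}.

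The notation $a\ll b$ means that $a$ is chosen sufficiently small as a function of $b$. Constants in a longer hierarchy are chosen from right to left.

In Section~\ref{sec:outline}, we derive Theorem~\ref{thm:half} and outline the proof of Theorem~\ref{thm:main}. Section~\ref{sec:prelim} collects the notation and two short lemmas, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:half} and Proof Outline of Theorem~\ref{thm:main}}\label{sec:outline}

\subsection{Proof of Theorem~\ref{thm:half}}

A graph of maximum degree $\Delta$ is \emph{critical} if it has no edge $\Delta$-coloring but each of its proper subgraphs has one. The next result is used only in this subsection.

\begin{THM}[Cao and Chen {\cite[Theorem~3]{CC}}]\label{thm:CC}
For every $0<\beta<1$ there is $\Delta_0$ such that every critical graph of maximum degree $\Delta\ge\Delta_0$ has average degree at least $(1-\beta)\Delta$.
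\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:half} assuming Theorem~\ref{thm:main}]
Put $\tau=1/100$ and $\Delta=\Delta(G)$, and choose $\eta\ll\nu\ll\ve$. Suppose that $G$ has neither a $\Delta$-overfull subgraph nor an edge $\Delta$-coloring. A minimal subgraph with no edge $\Delta$-coloring has maximum degree $\Delta$ by Vizing's Theorem. It is therefore critical and has more than $\Delta$ vertices. Replacing $G$ by this subgraph, we may assume that $G$ is critical; its order $n$ is still large, and $\Delta\ge(1+\ve)n/2>50\tau n$. Theorem~\ref{thm:CC} gives $\sum_v(\Delta-d_G(v))\le\eta^2n^2$, and hence $|U_\eta(G)|\le\eta n$.

Let $\tau n\le|S|\le(1-\tau)n$ and $R=RN_{\nu,G}(S)$. If $|S|\ge n/2$, then each vertex outside $U_\eta(G)$ has at least $\Delta-\eta n-n/2\ge\nu n$ neighbors in $S$, so $|R|\ge(1-\eta)n\ge|S|+\nu n$. If $|S|<n/2$, then
\[
\Delta|S|-\eta^2n^2\le\sum_{v\in S}d_G(v)\le|R||S|+\nu n^2,
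\]
so $|R|\ge\Delta-100(\nu+\eta^2)n\ge|S|+\nu n$. Thus $G$ is a robust $(\nu,\tau)$-expander, and Theorem~\ref{thm:main} gives a contradiction.
\end{proof}

\subsection{Proof Outline of Theorem~\ref{thm:main}}

Let $X$ consist, up to one vertex, of the vertices of degree at least $\Delta/2$. Add pendant edges so that every vertex of $X$ has degree $\Delta$. In an edge $\Delta$-coloring, the number of edges of any one color that leave $X$ must have the parity of $|X|$. The edges leaving $X$ form a bipartite graph of maximum degree not much more than $\Delta/2$. We can therefore color them with far fewer than $\Delta$ colors, and spend the other colors on correcting the parities. This is Step~1, and it is the only place where overfull subgraphs play a role.

The correction leaves a set $K$ of about $\Delta/20$ colors, each used on at most one edge. We split $X$ at random into halves $A$ and $B$, and reserve a random subgraph $T$ of degree about $|K|$, nearly all of whose edges join $A$ to $B$. In Step~2 we color the remaining edges at the vertices of $U_\eta(G)$. In Step~3 we use Vizing's Theorem to color almost all edges outside $T$ with the colors outside $K$, and we complete these color classes by short augmenting paths through $T$. Few edges inside $A$ or $B$ then remain uncolored, and Step~4 disposes of them with a few colors of $K$. What is left is bipartite, and Step~5 colors it by K\"onig's Theorem.

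\section{Notation and Preliminaries}\label{sec:prelim}

We write $e(G)=|E(G)|$, and $d_G(v,S)$ for the number of neighbors of $v$ in $S$. For disjoint sets $A$ and $B$, the graph $G[A,B]$ has vertex set $A\cup B$ and consists of the edges of $G$ between $A$ and $B$. Partial edge colorings are always proper. A color is \emph{present} at a vertex if some edge at that vertex has the color, and is \emph{missing} there otherwise. For $S\subseteq V(G)$, put
\[
\df_G(S)=\Delta(G)|S|-2e(G[S]).
\]
If $G$ has no $\Delta(G)$-overfull subgraph, then $\df_G(S)\ge\Delta(G)$ for every set $S$ of odd size.

\subsection{Edge Colorings with Classes of Given Parity}

An edge coloring is \emph{equalized} if the sizes of any two color classes differ by at most one. We combine the theorems of Vizing and K\"onig with an observation of McDiarmid.

\begin{THM}[\cite{Konig,McD72,Vizing}]\label{thm:classical}
If $k\ge\Delta(F)+1$, or if $F$ is bipartite and $k\ge\Delta(F)$, then the graph $F$ has an equalized edge $k$-coloring.
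\end{THM}

\begin{LEM}\label{lem:parity}
Let $P$ be a bipartite graph and let $\Delta\ge2$ be an integer.
\begin{enumerate}[(a)]
\item If $e(P)$ is even and $\Delta(P)\le\min\{e(P)/2,\,3\Delta/5\}$, then $P$ has an edge $\Delta$-coloring in which every class has even size and at least $\Delta/10$ classes are empty.
\item If $e(P)\ge\Delta$, $e(P)\equiv\Delta\pmod2$, and $\Delta(P)\le\Delta/2$, then $P$ has an edge $\Delta$-coloring in which every class has odd size and at least $\Delta/2$ classes are single edges.
\end{enumerate}
In both cases, every class can be taken to have at most $3e(P)/\Delta+2$ edges.
\end{LEM}

\begin{proof}
We may assume that $e(P)>0$. Let $q=\min\{e(P)/2,\lfloor3\Delta/5\rfloor\}$ in (a), and let $q=\lfloor\Delta/2\rfloor$ in (b). Then $\Delta(P)\le q\le e(P)/2$, so $P$ has an equalized edge $q$-coloring, and each of its classes has at least two edges. Since $q=e(P)/2$ or $q\ge\Delta/3$, each class has at most $3e(P)/\Delta+2$ edges. The changes below only shrink classes and create classes of size one or two.

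(a) The classes of odd size are even in number, so we can pair them up. For each pair $M,M'$, choose $f\in M$. As $|M'|\ge3$, some $f'\in M'$ is disjoint from $f$. Move $f$ and $f'$ to a new class. Now all classes have even size, and there are at most $3q/2\le9\Delta/10$ of them.

(b) From each class of even size, split off one edge as a new class. This gives at most $2q\le\Delta$ classes. All have odd size, so their number has the parity of $e(P)$, and hence of $\Delta$. As long as there are fewer than $\Delta$ classes, one of them has at least three edges, because $e(P)\ge\Delta$; split off two of its edges as two new classes. We end with exactly $\Delta$ classes of odd size, at most $q$ of which have more than one edge.
\end{proof}

\subsection{Robust Expanders}

The next lemma is a counting form of a standard argument on robust expanders (compare~\cite{KOT}). Taking $\sigma$ to be the identity counts walks. Letting $\sigma$ exchange the ends of each edge of a matching counts alternating walks.

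\begin{LEM}\label{lem:walks}
Let $F$ be a robust $(\nu,\tau)$-expander on $n\ge1/\nu$ vertices, let $\sigma$ be a permutation of $V(F)$, and let $m\ge1/\nu+1$ be an integer. If $x$ and $y$ have degree at least $2\tau n$, then there are at least $(\nu n)^m$ sequences $(u_1,\ldots,u_m)$ of vertices such that
\begin{equation}\label{eq:walk}
xu_1,\quad\sigma(u_1)u_2,\quad\ldots,\quad\sigma(u_{m-1})u_m,\quad\sigma(u_m)y
\end{equation}
are all edges of $F$.
\end{LEM}

\begin{proof}
Let $S_1$ be the neighborhood of $x$, and let $S_{i+1}=RN_{\nu,F}(\sigma(S_i))$. Apply the expansion property to $\sigma(S_i)$, or to a subset of size $\lfloor(1-\tau)n\rfloor$ if $\sigma(S_i)$ is larger than this. Inductively, we get $|S_{i+1}|\ge\min\{|S_i|+\nu n,(1-\tau)n\}$, and so $|S_m|\ge(1-\tau)n$. Hence there are at least $\tau n\ge\nu n$ vertices $u_m\in S_m$ with $\sigma(u_m)$ adjacent to $y$. Given $u_{i+1}\in S_{i+1}$, there are at least $\nu n$ vertices $u_i\in S_i$ with $\sigma(u_i)$ adjacent to $u_{i+1}$.
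\end{proof}

We also use the bounded differences inequality.

\begin{THM}[McDiarmid~\cite{McD89}]\label{thm:mcd}
Let $Z$ be a function of finitely many independent random variables, and suppose that changing the $i$th variable alone changes $Z$ by at most $c_i$. Then $\Pr(|Z-\mathbb EZ|\ge t)\le2\exp(-2t^2/\sum_ic_i^2)$ for all $t>0$.
\end{THM}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $L$ be the least odd integer with $L\ge1/\nu+2$, and put $\gamma=(\nu/40)^L$. Choose constants, depending only on $\nu$, with
\[
0<1/n_0\ll\eta\ll\xi\ll\rho\ll\nu .
\]
In particular, $\rho$ is small compared with $\gamma$ and $1/L$. Throughout this section, $G$ is a graph on $n\ge n_0$ vertices satisfying (i)--(iii) of Theorem~\ref{thm:main}. Put
\[
\Delta=\Delta(G),\qquad U=U_\eta(G),\qquad C=V(G)\setminus U,\qquad H=G[C].
\]
Thus $n>\Delta\ge50\tau n\ge50\nu n$ and $|U|\le\eta n$, and $H$ has minimum degree at least $\Delta-2\eta n$.

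\subsection{A Balanced Bipartition and a Reserved Subgraph}

\begin{LEM}\label{lem:random}
Let $C\subseteq X\subseteq V(G)$, and give the vertices of $X$ nonnegative weights. Then there are a partition $\{A,B\}$ of $X$ with $|A|=\lceil|X|/2\rceil$ and a spanning subgraph $T$ of $G$ with the following properties.
\begin{enumerate}[(a)]
\item The set $A$ carries at least a quarter of the total weight.
\item Every $v\in X$ has at least $d_G(v)/2-\eta n$ neighbors in $C$ that lie in the part not containing $v$.
\item We have $|d_T(v,C)-\Delta/20|\le\eta n$ for every $v\in C$, and $\Delta(T[A]),\Delta(T[B])\le\rho n$.
\item The graph $T$ is a robust $(\rho\nu/4,\tau)$-expander.
\item For all $x\in A\cap C$ and $y\in B\cap C$, the graph $T[A,B]$ contains at least $\gamma n^{L-1}$ paths of length $L$ from $x$ to $y$.
\end{enumerate}
\end{LEM}

\begin{proof}
Place each vertex of $X$ in $A$ or $B$ with equal probability, and give each edge $e$ of $G$ a uniformly random label $r_e\in[0,1]$, making all choices independently. An edge $e$ between $A$ and $B$ is put in $T$ if $r_e\le1/10-\rho$. Any other edge $e$ is put in $T$ if $r_e\le\rho$. We first show that each of (b)--(e) fails with probability $e^{-\Omega(n)}$. The implicit constants in this proof depend only on $\nu$.

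For (b) and (c), fix the part containing $v$. The number of neighbors counted in (b), the number $d_T(v,C)$, and the degree of $v$ in $T[A]$ or $T[B]$ are sums of at most $n$ independent indicator variables. Their means are $d_G(v,C)/2$, $d_G(v,C)/20$, and at most $\rho n/2$, respectively. By Theorem~\ref{thm:mcd}, with probability $1-e^{-\Omega(n)}$ all these sums are within $\eta n/2$ of their means, for every $v\in X$. This gives (b) and (c).

For (d), let $\tau n\le|S|\le(1-\tau)n$, and let $D\subseteq RN_{\nu,G}(S)$ have size $\lceil\nu n/2\rceil$. At least $|D|\nu n/2$ edges of $G$ join a vertex of $D$ to a vertex of $S$. With probability $1-e^{-\Omega(n^2)}$, at least $\rho|D|\nu n/4$ of them have label at most $\rho$ and so lie in $T$. In that event, $D$ meets $RN_{\rho\nu/4,T}(S)$. Take a union bound over the at most $4^n$ pairs $(S,D)$. Then, for every such $S$, all but at most $\nu n/2$ vertices of $RN_{\nu,G}(S)$ lie in $RN_{\rho\nu/4,T}(S)$, and (d) follows.

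For (e), fix distinct $x,y\in C$ and condition on $x\in A$ and $y\in B$. By Lemma~\ref{lem:walks} with $\sigma$ the identity, $G$ has at least $(\nu n)^{L-1}$ walks of length $L$ from $x$ to $y$. At most $(L\eta n+L^2)n^{L-2}$ of them meet $U$ or repeat a vertex, so at least half of them are paths in $H$. Since $L$ is odd, each of these paths lies in $T[A,B]$ with probability $2^{1-L}(1/10-\rho)^L\ge2\cdot40^{-L}$. Hence the number $Z$ of them that lie in $T[A,B]$ has mean at least $2\gamma n^{L-1}$. Changing the part of one vertex, or the label of an edge at $x$ or $y$, changes $Z$ by at most $Ln^{L-2}$. Changing any other label changes $Z$ by at most $2Ln^{L-3}$. The squares of these bounds sum to $O(n^{2L-3})$, so $\Pr(Z<\gamma n^{L-1})=e^{-\Omega(n)}$ by Theorem~\ref{thm:mcd}. A union bound over $x$ and $y$ gives (e).

Now condition on $|A|=\lceil|X|/2\rceil$. This event has probability at least $1/(n+1)$, so (b)--(e) still hold with probability $1-o(1)$. Each vertex of $X$ now lies in $B$ with probability at most $1/2$. By Markov's inequality, (a) fails with probability at most $2/3$. Thus some outcome has all five properties.
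\end{proof}

\subsection{Construction of the Edge Coloring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We assume that $G$ has no $\Delta$-overfull subgraph and construct an edge $\Delta$-coloring. The other implication was noted in the introduction.

\step{Step 1: Choose $X$ and color the edges leaving it}

Let $X_0=\{v\in V(G):d_G(v)\ge\Delta/2\}$. If $|X_0|$ is odd and some vertex $z$ satisfies $|d_G(z)-\Delta/2|\le\Delta/12$, let $X$ be the symmetric difference $X_0\triangle\{z\}$ for one such $z$. Otherwise let $X=X_0$. Then $C\subseteq X$, the vertices of $X$ have degree at least $5\Delta/12$, and the other vertices have degree at most $7\Delta/12$. If $|X|$ is odd, then no such $z$ exists, so the vertices of $X$ have degree more than $7\Delta/12$ and the others have degree less than $5\Delta/12$.

Form $G^+$ from $G$ by joining each $x\in X$ to $\Delta-d_G(x)$ new vertices of degree one. We will color $G^+$. Let $P$ be the bipartite spanning subgraph of $G^+$ formed by the edges with exactly one end in $X$. We have $d_P(x)=\Delta-d_G(x,X)$ for $x\in X$, and $d_P(y)=d_G(y,X)$ for $y\in V(G)\setminus X$. Since $V(G)\setminus X\subseteq U$, it follows that
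\begin{equation}\label{eq:degP}
\Delta(P)\le
\begin{cases}
7\Delta/12+\eta n\le3\Delta/5&\text{if $|X|$ is even},\\
5\Delta/12+\eta n\le9\Delta/20&\text{if $|X|$ is odd}.
\end{cases}
\end{equation}
Moreover, $e(P)=\df_G(X)\le2\eta n|C|+\Delta|U|\le3\eta n^2$, and $e(P)\equiv\Delta|X|\pmod2$.

If $|X|$ is odd, then $e(P)=\df_G(X)\ge\Delta$, and Lemma~\ref{lem:parity}(b) applies. If $|X|$ is even, then every $w\in V(G)$ satisfies
\[
\Delta\le\df_G(X\triangle\{w\})=e(P)+\Delta-2d_P(w).
\]
Hence $\Delta(P)\le e(P)/2$, and Lemma~\ref{lem:parity}(a) applies. In either case, color $P$ as in that lemma. The size of every class then has the parity of $|X|$ and is at most $9\eta n^2/\Delta+2\le\xi n/2$.

Give each vertex of $X$ a weight equal to the number of single-edge classes incident with it, and take $A$, $B$, and $T$ from Lemma~\ref{lem:random}. Put $b=\lfloor\Delta/20\rfloor$, and choose a set $K$ of $b$ colors as follows. If $|X|$ is even, take colors whose classes are empty. If $|X|$ is odd, take colors whose classes consist of a single edge with an end in $A$. By Lemma~\ref{lem:random}(a), there are at least $\Delta/8$ such colors.

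\step{Step 2: Color the remaining edges incident with $U$}

Let $uv$ be an uncolored edge of $G[U]$. At least $\Delta/10$ colors are missing at both $u$ and $v$. If $|X|$ is even, this is because of the empty classes, and if $|X|$ is odd, it follows from~\eqref{eq:degP}. At least $\Delta/20>2|U|$ of these colors lie outside $K$. We can therefore color all the uncolored edges of $G[U]$ greedily with colors outside $K$.

The uncolored edges outside $H$ are now exactly those between $X\cap U$ and $C$. While we color them, the following bounds hold. At most $\Delta-d_H(v)\le2\eta n$ colors are present at any $v\in C$, and each color is present at no more than $\xi n/2+|U|\le\xi n$ vertices of $C$.

Treat the vertices $x\in X\cap U$ one at a time. Since $x$ has degree $\Delta$ in $G^+$, the number of colors missing at $x$ equals the number of uncolored edges at $x$, which is $d_G(x,C)\ge2\Delta/5$. By Lemma~\ref{lem:random}(b), more than $b+\xi n$ of these edges join $A$ to $B$. So we can greedily put each color of $K$ that is missing at $x$ on one of these edges between $A$ and $B$. There remain $s$ missing colors and $s$ uncolored edges at $x$, where $s\ge\Delta/3$. Form an auxiliary bipartite graph by joining such a color $c$ to such an edge $xv$ when $c$ is missing at $v$. Its minimum degree is at least $s-\xi n\ge s/2$, so it has a perfect matching by Hall's Theorem. Color the remaining edges at $x$ according to this matching.

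Now exactly the edges of $H$ are uncolored, and every color is present at every vertex of $X\cap U$. For $c\in[\Delta]$, let $V_c$ be the set of vertices of $C$ at which $c$ is missing at this moment.

\begin{CLA}\label{cla:Vc}
The following statements hold.
\begin{enumerate}[(1)]
\item Each $v\in C$ lies in exactly $d_H(v)\ge\Delta-2\eta n$ of the sets $V_c$.
\item For every color $c$, the size of $V_c$ is even, and $|C\setminus V_c|\le\xi n$.
\item For $c\in K$, every edge colored $c$ has exactly one end in $A$, and $|V_c\cap A|=|V_c\cap B|$.
\end{enumerate}
\end{CLA}

\begin{proof}
Statement (1) and the bound in (2) were noted above. The edges colored $c$ cover exactly the vertices $X\setminus V_c$ within $X$. An edge of $P$ covers one vertex of $X$, and any other edge covers none or two. By Step~1, we get $|X\setminus V_c|\equiv|X|\pmod2$, which proves (2). If $c\in K$, then all edges colored $c$ join $A$ to $B$, except for one edge of $P$ with an end in $A$ when $|X|$ is odd. Since $|A|=\lceil|X|/2\rceil$, this gives (3).
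\end{proof}

\step{Step 3: Complete the classes of the colors outside $K$}

For each $c\notin K$, we will find a perfect matching of $H[V_c]$. We begin with matchings that are nearly perfect and avoid $T$. Put $H_0=H-E(T)$.

\begin{CLA}\label{cla:near}
There are edge-disjoint matchings $N_c$ of $H_0[V_c]$, one for each $c\in[\Delta]\setminus K$, such that each $N_c$ leaves at most $2\xi n$ vertices of $V_c$ uncovered, and each $v\in C$ lies in $V_c\setminus V(N_c)$ for at most $\xi n$ colors $c$.
\end{CLA}

\begin{proof}
Put $k=\Delta-b+\lceil2\eta n\rceil$. By Lemma~\ref{lem:random}(c), all degrees of $H_0$ lie between $k-7\eta n$ and $k-1$. Take an equalized edge $k$-coloring of $H_0$. Each vertex of $C$ is left uncovered by at most $7\eta n$ classes, so each class leaves at most $7\eta n^2/k+2\le\xi n$ vertices of $C$ uncovered.

Assign distinct classes to the colors of $[\Delta]\setminus K$ uniformly at random. Call an edge $vw$ of $H_0$ \emph{bad for $v$} if its class is assigned to a color $c$ with $w\notin V_c$. For each $w$ there are at most $2\eta n$ such colors, and the edges at $v$ lie in distinct classes. With $t=\lceil6\eta n\rceil$, the probability that at least $t$ edges are bad for $v$ is therefore at most
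\[
\binom kt\frac{(2\eta n)^t}{k(k-1)\cdots(k-t+1)}=\frac{(2\eta n)^t}{t!}\le\Big(\frac e3\Big)^t<\frac1n.
\]
Fix an assignment in which fewer than $t$ edges are bad for each vertex. Let $N_c$ consist of the edges of the class assigned to $c$ that have both ends in $V_c$. Then $|V_c\setminus V(N_c)|\le\xi n+|C\setminus V_c|\le2\xi n$, and each vertex lies in at most $7\eta n+t\le\xi n$ of the sets $V_c\setminus V(N_c)$.
\end{proof}

Put $\nu'=\rho\nu/4$ and $m=\lceil1/\nu'\rceil+1$. We enlarge the matchings $N_c$ by switching along augmenting paths, each of which adds $m+1$ edges of $T$ to a matching and removes $m$ edges from it. An edge of $T$ is \emph{used} once it has been added to some matching, even if it is removed later. A vertex is \emph{heavy} if it is incident with at least $\sqrt\xi\,n$ used edges. Each path will add only unused edges and will have no heavy internal vertex.

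By Claim~\ref{cla:near}, there are at most $\xi n^2$ augmentations in all, and each vertex is an end of at most $\xi n$ of the paths. A path adds one used edge at each of its vertices. Hence, at all times, there are at most $2(m+1)\sqrt\xi\,n$ heavy vertices, and
\begin{equation}\label{eq:used}
\text{each vertex is incident with at most $\sqrt\xi\,n+1+\xi n\le2\sqrt\xi\,n$ used edges.}
\end{equation}

Suppose that the current matching $N_c$ does not cover $V_c$. Since $|V_c|$ is even, it leaves two distinct vertices $x,y\in V_c$ uncovered. Both have degree at least $\Delta/20-\eta n\ge2\tau n$ in $T$. Let $\sigma$ exchange the ends of each edge of $N_c$ and fix all other vertices of $G$. By Lemmas~\ref{lem:walks} and~\ref{lem:random}(d), there are at least $(\nu'n)^m$ sequences $(u_1,\ldots,u_m)$ for which all the pairs in~\eqref{eq:walk} are edges of $T$. Discard a sequence if
\begin{itemize}
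\item some $u_i$ is not covered by $N_c$, or some $u_i$ or $\sigma(u_i)$ is heavy; or
\item $u_j\in\{u_i,\sigma(u_i)\}$ for some $i<j$; or
\item one of the edges in~\eqref{eq:walk} is used.
\end{itemize}
At most $|U|+3\xi n\le4\xi n$ vertices of $G$ are not covered by $N_c$. So the number of discarded sequences is at most
\[
m\big(4\xi+4(m+1)\sqrt\xi\,\big)n^m+m^2n^{m-1}+2(m+1)\sqrt\xi\,n^m<(\nu'n)^m,
\]
because $m$ and $\nu'$ depend only on $\rho$ and $\nu$, and $\xi\ll\rho$. Any remaining sequence gives an augmenting path $x\,u_1\,\sigma(u_1)\cdots u_m\,\sigma(u_m)\,y$ in $H[V_c]$ of the required kind.

Continue until each $N_c$ is a perfect matching of $H[V_c]$. The matchings stay edge-disjoint, since no edge of $T$ is added twice. Give the edges of $N_c$ the color $c$. Every color outside $K$ is now present at every vertex of $X$.

\step{Step 4: Color the remaining edges inside $A$ and inside $B$}

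Let $H'$ be the graph on $C$ formed by the uncolored edges. By Claim~\ref{cla:Vc}(1),
\[
d_{H'}(v)=|\{c\in K:v\in V_c\}|\le b\qquad\text{for every }v\in C.
\]
By Lemma~\ref{lem:random}(c) and~\eqref{eq:used}, at least $\Delta/20-\eta n-\rho n-2\sqrt\xi\,n\ge b-2\rho n$ edges of $H'$ at $v$ join $A$ to $B$. Thus $H'[A\cap C]$ and $H'[B\cap C]$ have maximum degree at most $2\rho n$. These two graphs have equally many edges, since by Claim~\ref{cla:Vc}(3) the degree sums of $H'$ over $A\cap C$ and over $B\cap C$ are equal. Pair the edges of the first graph with those of the second arbitrarily. There are at most $\rho n^2$ pairs.

Fix $K_1\subseteq K$ with $|K_1|=\lceil2\sqrt\rho\,n\rceil$. Color the pairs greedily from $K_1$, giving the two edges of a pair the same color and using no color on more than $\lceil\sqrt\rho\,n\rceil$ pairs. This is possible: when a pair is considered, at most $4(2\eta n+2\rho n)$ colors of $K_1$ are present at its four ends, and at most $\sqrt\rho\,n$ colors have reached their limit.

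We now complete the classes of the colors $c\in K_1$, one after another. Let $A_c$ and $B_c$ be the sets of vertices in $A$ and $B$ at which $c$ is missing. They are subsets of $C$, and $|A_c|=|B_c|$ by Claim~\ref{cla:Vc}(3) and the pairing. Let $F$ be the bipartite graph formed by the currently uncolored edges between $A_c$ and $B_c$.

\begin{CLA}\label{cla:hall}
The graph $F$ has a perfect matching.
\end{CLA}

\begin{proof}
Call an edge of $T[A,B]$ \emph{lost} if it is not in $F$. At most $\eta n+\xi n+4\lceil\sqrt\rho\,n\rceil\le5\sqrt\rho\,n$ vertices of $X$ lie outside $A_c\cup B_c$. So each $v\in A_c\cup B_c$ is incident with at most $5\sqrt\rho\,n+2\sqrt\xi\,n+|K_1|\le8\sqrt\rho\,n$ lost edges. By Lemma~\ref{lem:random}(c), it follows that
\[
b-9\sqrt\rho\,n\le d_F(v)\le b .
\]

Suppose that $F$ has no perfect matching. By Hall's Theorem, some $S\subseteq A_c$ has a neighborhood $S'$ in $F$ with $|S'|<|S|$. Choose $x\in S$ and $y\in B_c\setminus S'$. The number of edges of $F$ with exactly one end in $S\cup S'$ is
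\[
\sum_{v\in S'}d_F(v)-\sum_{v\in S}d_F(v)\le b|S'|-(b-9\sqrt\rho\,n)|S|\le9\sqrt\rho\,n^2,
\]
and none of these edges is incident with $x$ or $y$. Let $E^*$ be the set of edges of $T[A,B]$ with exactly one end in $S\cup S'$. Allowing for lost edges, we see that $|E^*|\le17\sqrt\rho\,n^2$, and that at most $16\sqrt\rho\,n$ edges of $E^*$ are incident with $x$ or $y$. Every path from $x$ to $y$ in $T[A,B]$ contains an edge of $E^*$. So the number of such paths of length $L$ is at most
\[
16\sqrt\rho\,n\cdot n^{L-2}+17\sqrt\rho\,n^2\cdot2Ln^{L-3}<\gamma n^{L-1}.
\]
This contradicts Lemma~\ref{lem:random}(e).
\end{proof}

Give the edges of a perfect matching of $F$ the color $c$, and pass to the next color of $K_1$.

\step{Step 5: Color the remaining bipartite graph}

Put $K_2=K\setminus K_1$. Every color outside $K_2$ is now present at every vertex of $X$, and every uncolored edge joins $A$ to $B$. Uncolor all edges whose color lies in $K_2$; these received their colors in Steps~1 and~2. Let $R$ be the spanning subgraph of $G^+$ formed by the edges that are now uncolored. By Claim~\ref{cla:Vc}(3), each edge of $R$ has exactly one end in $A$, so $R$ is bipartite. A vertex of $X$ has degree exactly $|K_2|$ in $R$. A vertex outside $X$ had all its edges colored before this step, so it has degree at most $|K_2|$ in $R$. By Theorem~\ref{thm:classical}, the edges of $R$ can be colored with the colors of $K_2$. This completes an edge $\Delta$-coloring of $G^+$, and hence of $G$.
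\end{proof}

\end{document}
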